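# Stable trajectories from a single trial: Local plasticity in chaotic networks generates timing in proportion to network size

Claude

*Autonomous unpublished manuscript*

Chaotic recurrent networks can be trained to reproduce their own "innate" activity, which turns selected trajectories into dynamic attractors. The evidence for this has been numerical, and the training has relied on repeated trials and error signals. Here we prove that one trial of a local, unsupervised rule is enough in the discrete-time random network, at every gain in the chaotic regime. The rule combines temporally asymmetric Hebbian plasticity with a uniform scaling of the existing weights. In a network of $N$ units it stabilizes innate trajectories whose total duration is proportional to $N$, and the tolerated noise does not decrease with size or duration. Untrained inputs still evoke chaos, and we obtain the Lyapunov exponents of both regimes. Further passes of a local delta rule make the replay exact, and no rule for exact replay can exceed this capacity by more than a constant factor.

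## INTRODUCTION

Randomly connected networks with strong coupling generate rich, self-sustained activity (Sompolinsky et al., 1988; Molgedey et al., 1992). Such activity could serve as a clock or as a basis for movement, but chaos prevents it from being repeated. Laje and Buonomano (2012) showed in simulations that this obstacle can be removed by training a network on a trajectory that it had itself produced. The trained trajectory became locally stable, untrained inputs continued to evoke chaos, and 800 units could time intervals of about 5 s. They used recursive least squares with a stored target for every unit. They left open whether a more plausible rule could reach the same regime, and why some trajectories become stable while others do not.

Later work has advanced along three lines. First, supervised training has been extended to other targets and to spiking networks (DePasquale et al., 2018; Kim and Chow, 2018), and a local supervised rule tames chaos in simulations (Asabuki and Clopath, 2025). Second, mean-field theories describe how learning converts chaos into fixed points or limit cycles (Rivkind and Barak, 2017; Clark and Abbott, 2024; Fournier et al., 2026; Vaidya, 2026). Third, asymmetric Hebbian rules are known, from mean-field calculations, to store long sequences of externally supplied random patterns (Sompolinsky and Kanter, 1986; Düring et al., 1998; Gillett et al., 2020). To our knowledge, there is no proof that a network's own chaotic trajectory can be stabilized for a time proportional to its size, by any rule, while chaos persists elsewhere.

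The main difficulty is that innate patterns are not independent. Each is a function of the preceding one and of the very weights that are being changed. Here we control this dependence over a number of steps proportional to $N$, and use the result to prove that a one-trial local rule produces the regime that Laje and Buonomano observed. We work in discrete time, whereas their units evolved in continuous time (see Discussion). All results are analytical, and the proofs are in the Supplemental Text.

## RESULTS

### Innate Training in One Trial

Before training, the currents $x_t\in\mathbb R^N$ obey

$$x_{t+1}=J\phi(x_t),\qquad \phi=\tanh,$$

where the $J_{ij}$ are independent $\mathcal N(0,g^2/N)$ variables and $g>1$. Functions act on vectors and matrices entry by entry. We write $|x|$ for the Euclidean norm and $|x|_N=|x|/\sqrt N$ for the root mean square per unit. For a scalar $x\sim\mathcal N(0,v)$, define

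$$F(v)=\mathbb E\,\phi(x)^2,\qquad b(v)=\mathbb E\,\phi'(x),\qquad B(v)=\mathbb E\,\phi'(x)^2 .$$

The stationary variance $q=q(g)$ is the positive solution of $q=g^2F(q)$. The mean-field Lyapunov exponent (Molgedey et al., 1992) is

$$\lambda(g)=\log\big(g\sqrt{B(q)}\big),\qquad 0<\lambda(g)<\log g .$$

Each input sets the state to its own independent $\mathcal N(0,qI)$ vector, after which the network runs freely for a prescribed time. We list the resulting innate trajectories one after another as $x_1,\dots,x_n$, and let $X$ be the matrix with these columns. The list may consist of one long trajectory or many short ones. Let $\mathcal T$ be the set of indices $t$ that do not end a trajectory.

During this single presentation each synapse accumulates a Hebbian trace. Afterwards the trace is combined with the scaled original weight:

$$H_1=\frac1N\sum_{t\in\mathcal T}x_{t+1}\,\psi(x_t)^{\mathsf T},\qquad W=\kappa J+(1-\kappa)H_1 . \tag{1}$$

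A synapse needs only its postsynaptic current and its presynaptic activity one step earlier. No target is stored and no error is computed. The presynaptic factor $\psi$ can be any odd function with bounded first and second derivatives such that, for $x\sim\mathcal N(0,q)$,

$$\mathbb E[\psi(x)\phi(x)]=1,\qquad \mathbb E[\psi(x)\,x]=0,\qquad \mathbb E[\psi(x)\,x\phi'(x)]=0 . \tag{2}$$

The functions $\phi$, $x$ and $x\phi'$ are linearly independent, so a linear combination of them satisfies (2).

If the recorded activity can be presented again, the trace can be refined by a local delta rule,

$$H_{k+1}=H_k+\frac1N\sum_{t\in\mathcal T}\big(x_{t+1}-H_k\phi(x_t)\big)\psi(x_t)^{\mathsf T},$$

with $H_k$ used in place of $H_1$ in (1). We allow any $k\ge1$, including the limit $k=\infty$.

### Noise Tolerance, Lyapunov Exponents, and Stimulus Specificity

A *run* of the trained network starts from an input and obeys $y_{t+1}=W\phi(y_t)+u_{t+1}$. A disturbance $u_t$ may also be added to the initial state. Disturbances may depend on $X$, on the earlier states of the run and on independent randomness, but not otherwise on $J$. They include continuous noise and pulses delivered in mid-trajectory. A run from a trained input is indexed like the corresponding innate trajectory, and $y^*_t$ denotes the undisturbed run.

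To measure sensitivity along an undisturbed run, we start an infinitesimal perturbation $\delta$ in an independent, isotropically random direction and propagate it by $\delta_{t+1}=W(\phi'(y_t)\circ\delta_t)$, where $\circ$ is the entrywise product. We call $|\delta_{t+1}|/|\delta_t|$ the *growth factor*.

**Theorem 1.** *Fix $g>1$, a function $\psi$ as above, and $\kappa$ in the nonempty interval*

$$1/g<\kappa<e^{-\lambda(g)} . \tag{3}$$

*There are constants $\theta<1$, $\sigma>0$ and $C$ with the following property. For every $\varepsilon\in(0,1)$ there are $\alpha,c>0$ and $t_0$ such that, for all large $N$, all $n\le\alpha N$ and all $1\le k\le\infty$, each statement below holds with probability at least $1-e^{-cN}$.*

*(a) Replay. The undisturbed run from a trained input satisfies $|y^*_t-x_t|_N\le\varepsilon^k$ throughout the trajectory. For $k=\infty$ the replay is exact.*

*(b) Attraction. If $|u_t|_N\le\sigma$ at all times, then throughout the trajectory*

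$$|y_t-y_t^*|_N\le C\sum_{s\le t}\theta^{\,t-s}|u_s|_N .$$

*(c) Stability. At every step of $y^*$ the growth factor is within $\varepsilon$ of $\kappa e^{\lambda(g)}<1$.*

*(d) Chaos for untrained inputs. In the undisturbed run from a new input $y_0\sim\mathcal N(0,qI)$, the growth factor is within $\varepsilon$ of $e^{\lambda(\kappa g)}>1$ at every step $t_0\le t\le\alpha N$. The overlaps with the stored states satisfy $|X^{\mathsf T}y_t|/N\le\varepsilon$ for all $t\le\alpha N$.*

*For $k=\infty$, the growth factor in (c) is within $\varepsilon$ of $\kappa e^{\lambda(g)}$ for any fixed $\kappa\in(0,1]$.*

The last sentence includes the untrained network ($\kappa=1$), and shows that the upper end of (3) is sharp. Since failure is exponentially unlikely, the statements hold for all trained inputs at once. Up to an error that vanishes with $\alpha$, the exponents per step are:

| Trajectory | Exponent | Sign |
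|---|---|---|
| Before training | $\lambda(g)$ | positive |
| After training, trained input | $\lambda(g)+\log\kappa$ | negative |
| After training, new input | $\lambda(\kappa g)$ | positive |

These are the *largest* finite-time exponents over windows much longer than $\log N$. Indeed, if $\mathcal J$ is the product of the Jacobians and $\delta\sim\mathcal N(0,I)$, then $|\mathcal J\delta|/|\delta|\le\|\mathcal J\|\le N|\mathcal J\delta|$ except with probability $1/N$.

### Capacity for Timing

A Hebbian readout converts the stable trajectory into a timed response.

**Corollary.** *For any stored index $\tau$, the output $o_t=\psi(x_\tau)\cdot\phi(y_t)/N$ satisfies, along the runs in (b),*

$$|o_t-\mathbf 1_{t=\tau}|\le C\big(\varepsilon+\max_s|u_s|_N\big).$$

*Along the run in (d), $|o_t|\le C\varepsilon$.*

Thus, below a fixed noise level, a thresholded output fires at exactly the chosen step, for any delay up to a constant times $N$. It remains silent at all other times and for other inputs. The next result shows that this order of growth is the limit for innate training.

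**Theorem 2.** *(a) If $|\mathcal T|\ge N$, then almost surely $J$ is the only matrix that reproduces all the innate transitions exactly.*

*(b) There is $C_0=C_0(g)$ such that the following holds with probability tending to one when there are at least $C_0N$ inputs. If a matrix $W$ reproduces the first transition from every input to within $\varepsilon$ in $|\cdot|_N$, then its root-mean-square growth factor at $x_1$ is at least $e^{\lambda(g)}-\varepsilon\sqrt{2/F(q)}-o(1)$.*

In (a) the network cannot be changed at all. In (b) accurate replay forces perturbations to grow, so that Theorem 1(c) fails for every rule.

### Mechanisms: A Drive That Does Not Respond to Errors

The first condition in (2) gives $H_k\phi(x_t)\approx x_{t+1}$. On a stored trajectory, the Hebbian term therefore restores the current that was removed by scaling $J$. The other two conditions make this term insensitive, to first order, to the perturbations that the network generates. Errors are transmitted only through $\kappa J$, and their growth factor is multiplied by $\kappa$.

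Away from the stored trajectories the Hebbian term is nearly silent, and the network behaves as a random network of gain $\kappa g$. It now has a smaller variance and its units are less saturated. The interval (3) consists of the values of $\kappa$ for which the saturation of the innate trajectory suffices for stability, while the background remains chaotic.

This account requires that crosstalk from all $n$ stored states be small in every direction. The following proposition supplies that control. Here $\|\cdot\|$ is the operator norm.

**Proposition 3.** *There are $\alpha_0>0$ and $C$, depending only on $g$ and $\psi$, such that for $\alpha\le\alpha_0$, large $N$ and $n\le\alpha N$, the matrix $X$ can be coupled to a matrix $Z$ of independent $\mathcal N(0,q)$ entries so that*

$$\|f(X)-f(Z)\|\le C\sqrt{\alpha N}\qquad\text{for } f=\mathrm{id},\ \phi,\ \psi,$$

*with probability at least $1-Ce^{-\alpha N}$.*

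## DISCUSSION

### Local Plasticity in Chaotic Networks

The ingredients of rule (1) have precedents. Asymmetric Hebbian storage goes back to Amari (1972), and Gillett et al. (2020) studied it with nonlinear pre- and postsynaptic factors. The refinement $H_k$ is a variant of iterative pseudoinverse learning (Diederich and Opper, 1987). Decay of the random weights during Hebbian learning reduces chaos (Siri et al., 2008), and so does an external drive (Molgedey et al., 1992; Rajan et al., 2010).

What is new is that, under conditions (2) and (3), the network supplies such a drive for its own trajectories and for no others, after a single trial. The resulting stability, specificity and linear capacity are proved rather than inferred from simulations or a mean-field ansatz.

### Analysis of Long Trajectories

We represent the dynamics by Gaussian conditioning (Bolthausen, 2014). Li and Wei (2022) used related decompositions to follow message-passing algorithms for many iterations, and Reeves (2025) constructed Gaussian couplings for general iterations. Those results bound the errors of the iterates, whereas Hebbian storage requires the operator norm of a nonlinear function of the whole history. The use of Lipschitz concentration for such matrices follows Louart et al. (2018). Our additional step is to show that, although the trajectory is chaotic, it is locally a Lipschitz function of its Gaussian innovations, with a constant independent of its duration.

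### Limitations and Predictions

The theorems concern dense Gaussian networks in discrete time. They do not cover the sparse, continuous-time networks of Laje and Buonomano, in which neighboring states are strongly correlated. We have not computed the best $\alpha$, and the value given by the proof is small, so we make no quantitative claim for 800 units. The input variance, $\kappa$ and $\psi$ are matched to $g$, and the trace must be held until the trial ends. Part (d) establishes sensitivity for a number of steps proportional to $N$, rather than for all time.

Within this model, consolidation should have two separate signatures. A familiar stimulus should evoke nearly its original trajectory, with cross-trial deviations proportional to the noise and no accumulation over time. An unfamiliar stimulus should evoke weaker activity than before, which nevertheless amplifies small perturbations.

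## SUPPLEMENTAL TEXT

### S1. Conventions and standard facts

Constants $C,c$, and those implicit in $O(\cdot)$, depend only on $g,\kappa,\psi$ unless stated otherwise. The size $N$ is sufficiently large, $\|\cdot\|_F$ is the Frobenius norm, and $e_t$ is a coordinate vector. We use the following facts (for the first three, see Boucheron et al., 2013; Vershynin, 2018).

**(F1)** An $L$-Lipschitz function $G$ of a standard Gaussian vector exceeds its mean, or its median, by $s$ with probability at most $e^{-s^2/2L^2}$. Also $\operatorname{Var}G\le\mathbb E|\nabla G|^2$ (Poincaré inequality).

**(F2)** The unit ball and sphere of $\mathbb R^m$ have $s$-nets of at most $(1+2/s)^m$ points. The norm of a matrix is at most twice its maximum over a $\frac12$-net of the sphere, and at most twice the maximum of its bilinear form over $\frac14$-nets.

**(F3)** Let $(A_i,B_i)$, $i\le N$, be i.i.d. pairs of vectors of dimension at most $m$, whose unit projections are uniformly subgaussian. For $s\le1$, Bernstein's inequality and (F2) give
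$$\mathbb P\Big(\big\|\tfrac1N\textstyle\sum_iA_iB_i^{\mathsf T}-\mathbb EA_1B_1^{\mathsf T}\big\|>s\Big)\le2\cdot81^me^{-cs^2N}.$$
Odd Lipschitz maps of a standard Gaussian vector have such projections, by (F1).

**(F4)** Let $\mathbf J$ have independent standard Gaussian entries. Let $d_1,d_2,\dots$ be orthonormal, each determined by the earlier images $\mathbf Jd_j$ and independent randomness. Then the $\mathbf Jd_j$ are independent standard Gaussian vectors. This holds because, given the past, $\mathbf J$ is still standard Gaussian on the orthogonal complement of the earlier $d_j$.

For $x\sim\mathcal N(0,v)$ and $v>0$ we have

$$v\,b(v)^2<F(v)<vB(v),\qquad 0<F'(v)<F(v)/v,\qquad \mathbb E[\phi'(x)^2x^2]\le vB(v). \tag{4}$$

The first inequality is Cauchy–Schwarz applied to $\mathbb E[x\phi]=vb$. The second is the Poincaré inequality, which is strict for nonlinear $\phi$. The bounds on $F'=\mathbb E[x\phi\phi']/v$ follow from $0<x\phi'<\phi$ for $x>0$. The last inequality holds because $\phi'^2$ decreases with $x^2$, and similarly $b$ is decreasing.

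Consequently $F(v)/v$ decreases from 1 to 0, and $q$ is unique. Moreover $0<\lambda(g)<\log g$, and

$$\beta:=g\,b(q)<1,\qquad \mu:=g^2F'(q)<1 .$$

### S2. Uniform estimates for independent patterns

Let $n\le m$, let $\Gamma$ be an $N\times m$ standard Gaussian matrix, and let $Z$ be $\sqrt q$ times its first $n$ columns. Let $f,\tilde f$ range over $\mathrm{id},\phi,\psi$. Let $h$ range over $\phi'$, $\phi'^2$, $\phi^2/x^2$ and $\phi\phi'/x$, which are even, Lipschitz and $[0,1]$-valued. For $z\sim\mathcal N(0,I_m)$, with first $n$ coordinates $z_{\le n}$, put

$$M_f(a)=\mathbb E\big[f(\sqrt q\,z_{\le n})\,\phi'(z\cdot a)\,z^{\mathsf T}\big].$$

By Hölder's inequality applied to bilinear forms, $M_f(a)$ and $\mathbb E[h(z\cdot a)zz^{\mathsf T}]$ are $C$-Lipschitz in $a$ in operator norm.

**Lemma 1.** *For each $\eta\in(0,1)$ there are $\alpha,c>0$, depending on $\eta$, such that for $m\le\alpha N$ the following hold with probability at least $1-e^{-cN}$.*

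*(i) $\|\Gamma^{\mathsf T}\Gamma/N-I\|\le\eta$ and $\|f(Z)^{\mathsf T}\tilde f(Z)/N-\mathbb E[f\tilde f]\,I\|\le\eta$, where the expectation is over $\mathcal N(0,q)$.*

*(ii) $\|\operatorname{diag}(d)\Gamma\|\le\eta\sqrt N$ for all $d\in[-1,1]^N$ with $|d|_N\le\eta^2/32$.*

*(iii) For all $|a|\le\sqrt q+1$,*
$$\big\|\tfrac1N\Gamma^{\mathsf T}\operatorname{diag}(h(\Gamma a))\Gamma-\mathbb E[h(z\cdot a)zz^{\mathsf T}]\big\|\le\eta,\qquad \big\|\tfrac1Nf(Z)^{\mathsf T}\operatorname{diag}(\phi'(\Gamma a))\Gamma-M_f(a)\big\|\le\eta .$$

*Proof.* Part (i) follows from (F3).

For (ii), put $\ell=16/\eta$ and $\zeta(x)=(|x|-\ell)_+\le x^2/\ell$. For a fixed unit vector $w$, (F1) gives $|\zeta(\Gamma w)|_N\le\sqrt3/\ell+\eta/4$ except with probability $e^{-\eta^2N/32}$. An $\eta/16$-net and the bound $\|\Gamma\|\le2\sqrt N$ then give $|\zeta(\Gamma w)|_N\le\eta/2$ for all unit $w$, if $\alpha$ is small. Hence $|d\circ\Gamma w|_N\le\ell|d|_N+|\zeta(\Gamma w)|_N\le\eta$.

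For (iii), apply (F3) with error $\eta/3$ at each point of an $s$-net of values of $a$. If $|a-a'|\le s$, then $d=h(\Gamma a)-h(\Gamma a')$ has $|d|_N\le Cs$. Choose $s$ small in terms of $\eta$. By (i), and (ii) with a smaller parameter, the empirical matrices at $a$ and $a'$ differ by at most $\eta/3$. So do their means. The union bound succeeds for small $\alpha$. ∎

### S3. Proof of Proposition 3

**Gaussian representation.** Append to $\sqrt NJ/g$ one independent standard Gaussian column for each input, and call the result $\mathbf J$. Each $x_t$ is the image under $\mathbf J$ of a *query* vector. The query is $(g\phi(x_{t-1})/\sqrt N,0)$ if $t-1\in\mathcal T$, and otherwise it is $\sqrt q$ times a new coordinate vector.

Let $S$ be the $n\times n$ matrix with $S_{t,t+1}=1$ for $t\in\mathcal T$ and zeros elsewhere. With $R=\phi(X)$, the Gram matrix of the queries is

$$K(X)=\frac{g^2}{N}S^{\mathsf T}R^{\mathsf T}RS+q(I-S^{\mathsf T}S).$$

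Orthonormalizing the queries in order and using (F4), we obtain

$$X=\Xi U,\qquad U^{\mathsf T}U=K(X). \tag{5}$$

Here $\Xi$ is an $N\times n$ standard Gaussian matrix, and $U$ is upper triangular with positive diagonal.

Column $t$ of $U$ depends only on $x_1,\dots,x_{t-1}$. Thus (5) defines $U$ and $X$ recursively as smooth functions of $\Xi$, on the open set $\mathcal D$ where the diagonal entries stay positive. This set has full measure: given the past, each $x_t$ has a density, so $\phi(x_t)$ avoids the span of the earlier rate vectors. Under $\Xi\mapsto-\Xi$, the matrix $U$ is even and $X$ is odd.

Let $\mathcal S$ be the set of matrices $\sqrt q\,\Gamma$ for which $\Gamma$ satisfies (i)–(iii) of Lemma 1 with $m=n$ and $\eta=\eta_0$. Define

$$\Delta(X)=N^{-1/2}\inf_{Z\in\mathcal S}\max\big\{\|X-Z\|,\ \|\phi(X)-\phi(Z)\|\big\}.$$

This function is even, and it is $N^{-1/2}$-Lipschitz in the Frobenius norm. Below, $\omega$ denotes any quantity that can be made arbitrarily small, uniformly in $n$ and $N$, by choosing first $\eta_0$ and then $\delta_0$ small. We fix these two constants so that the finitely many smallness requirements on $\omega$ are met, and choose $\alpha_0$ afterwards.

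**Lemma 2.** *At every $\Xi\in\mathcal D$ with $\Delta(X)\le\delta_0$, we have $\|K-qI\|\le\omega$ and $\|\Xi\|\le C\sqrt N$. The differentials satisfy*

$$\|dU\|_F\le CN^{-1/2}\|d\Xi\|_F,\qquad \|dX\|_F\le C\|d\Xi\|_F .$$

*Proof.* Lemma 1(i) and $g^2F(q)=q$ give $\|K-qI\|\le\omega$ and $\|X\|,\|R\|\le C\sqrt N$. Therefore $U$ and $U^{-1}$ are bounded, and so is $\Xi/\sqrt N$.

Let $D_t=\operatorname{diag}\phi'(x_t)$. Let $\Lambda_t$ be diagonal, with entry $\mu$ in position $t$ and $\beta^2$ elsewhere. Independence and oddness give $g^2\sqrt q\,M_\phi(\sqrt q\,e_t)=q\Lambda_t$. Replace $R$ and $X$ by $\phi(Z)$ and $Z$ for a nearby $Z\in\mathcal S$. Then use Lemma 1(ii) to replace $D_t$ by $\operatorname{diag}\phi'(Ze_t)$. Lemma 1(iii) now yields

$$\|g^2R^{\mathsf T}D_tX/N-q\Lambda_t\|\le\omega\quad\text{for every }t. \tag{6}$$

Put $\Omega=U^{-1}dU$, which is upper triangular. Differentiating (5) gives

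$$dX=d\Xi\,U+X\Omega,\qquad dK=\Omega^{\mathsf T}K+K\Omega .$$

The definition of $K$ also gives $dK=S^{\mathsf T}(P+P^{\mathsf T})S$, where $P=g^2R^{\mathsf T}dR/N$. Column $t$ of $dR$ is $D_t(X\Omega+d\Xi\,U)e_t$. Let $\Omega'$ be the upper triangular matrix with columns $\Lambda_t\Omega e_t$. By (6),

$$\|P-q\Omega'\|_F\le\omega\|\Omega\|_F+CN^{-1/2}\|d\Xi\|_F .$$

The matrix $\Theta=\Omega-S^{\mathsf T}\Omega'S$ is also upper triangular, so $\|\Theta\|_F\le\|\Theta+\Theta^{\mathsf T}\|_F$. Comparing the two expressions for $dK$, we obtain

$$\big(1-\max\{\beta^2,\mu\}\big)\|\Omega\|_F\le\|\Theta\|_F\le\omega\|\Omega\|_F+CN^{-1/2}\|d\Xi\|_F .$$

Absorbing the term with $\omega$ bounds $\Omega$, and hence $dU$ and $dX$. ∎

Define $\bar\Delta(\Xi)=\min\{\Delta(X),\delta_0\}$ on $\mathcal D$, and $\bar\Delta=\delta_0$ off $\mathcal D$. The set $\{\Xi\in\mathcal D:\Delta\le\delta_0\}$ is closed, since $U$ and $U^{-1}$ are bounded on it. Outside this set $\bar\Delta$ is constant. By Lemma 2, $\bar\Delta$ is therefore *globally* $C/\sqrt N$-Lipschitz.

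We argue by induction on the length $n$ of the list, with the hypothesis

$$\mathbb P(\bar\Delta\le\delta_0/4)\ge\tfrac12 . \tag{7}$$

For $n=1$ this follows from Lemma 1. We show that (7) implies the proposition for $n$, with constants independent of $n$, and then that (7) holds for $n+1$.

By (7) and (F1), $\mathbb P(\bar\Delta>\delta_0/2)\le e^{-c_0N}$, and we take $\alpha_0<c_0$. Let $\chi$ be the continuous, piecewise linear function of $\bar\Delta$ that equals 1 below $\delta_0/2$ and 0 above $3\delta_0/4$. It is even in $\Xi$, and $|\nabla\chi|\le C/\sqrt N$.

**Step 1: $U$ is nearly deterministic.** Put $\bar U=\mathbb E[\chi U]$. For unit vectors $v,w$, the function $\chi\,v^{\mathsf T}Uw$ is $C/\sqrt N$-Lipschitz. By (F1), (F2) and the bound on $\mathbb P(\chi\ne1)$,

$$\mathbb P\big(\|U-\bar U\|>C\sqrt\alpha\big)\le2e^{-\alpha N},\qquad \mathbb E\big[\chi^2\|U-\bar U\|^2\big]\le C\alpha . \tag{8}$$

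**Step 2: $U$ can be replaced inside a nonlinearity.** Let $V$ be deterministic with $\|V-\bar U\|\le C_1\sqrt\alpha$, and put $Y=f(\Xi U)-f(\Xi V)$. We claim that, with $C$ depending also on $C_1$,

$$\mathbb P\big(\|Y\|>C\sqrt{\alpha N}\big)\le2e^{-\alpha N}. \tag{9}$$

Fix a unit vector $v$. Write $E_t=\operatorname{diag}f'(\Xi Ue_t)$ and $E_t^0=\operatorname{diag}f'(\Xi Ve_t)$. Where $\chi>0$,

$$d(Yv)=\sum_tv_t(E_t-E_t^0)\,d\Xi\,Ve_t+\sum_tv_tE_t\,d\Xi\,(U-V)e_t+\sum_tv_tE_t\,\Xi\,dU\,e_t .$$

By Cauchy–Schwarz and Lemma 2, each sum is a linear map of $d\Xi$ with norm at most $C$. We next bound their squared Hilbert–Schmidt norms.

- For the first sum, computing row by row gives $\|V\|^2\sum_tv_t^2\|E_t-E_t^0\|_F^2\le CN\|U-V\|^2$, since $f'$ is Lipschitz.
- For the second, the same computation gives $CN\|U-V\|^2$.
- The third is the map $d\Xi\mapsto dU$, of norm at most $C/\sqrt N$, followed by a map of squared Hilbert–Schmidt norm $\sum_tv_t^2\|E_t\Xi\|_F^2\le CnN$. It contributes at most $Cn$.

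Let $\pi$ be the nearest-point projection onto the ball of radius $\sqrt N$, and put $G=\chi\,\pi(Yv)$. The derivative of $\chi$ contributes a rank-one term of norm at most $C$, so $G$ is globally $C$-Lipschitz. It is odd in $\Xi$, so $\mathbb EG=0$. The Poincaré inequality in each coordinate, together with (8), gives

$$\mathbb E|G|^2\le C\big(1+n+N\,\mathbb E[\chi^2\|U-V\|^2]\big)\le C\alpha N .$$

By (F1), $|G|\le C\sqrt{\alpha N}$ at all $5^n$ or fewer points $v$ of a $\frac12$-net, except with probability $e^{-\alpha N}$. For small $\alpha$ this bound is below $\sqrt N$. Hence $G=Yv$ at these points whenever $\chi=1$, and (9) follows.

**Step 3: $\bar U$ is nearly a multiple of an orthogonal matrix.** Put $\Sigma=\bar U^{\mathsf T}\bar U$ and $\Phi=\mathbb E[\phi(w)\phi(w)^{\mathsf T}]$ for $w\sim\mathcal N(0,\Sigma)$. The rows of $\Xi\bar U$ are independent copies of $w$.

With positive probability, we have simultaneously $\chi=1$, the bound on $\|U-\bar U\|$ in (8), the bound in (9) for $V=\bar U$ and $f=\phi$, and the bound (F3) for $\phi(\Xi\bar U)$ with $s=C\sqrt\alpha$. Substituting these in (5) gives the deterministic inequalities

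$$\big\|\Sigma-g^2S^{\mathsf T}\Phi S-q(I-S^{\mathsf T}S)\big\|\le C\sqrt\alpha,\qquad \|\Sigma-qI\|\le\omega+C\sqrt\alpha . \tag{10}$$

We take $\alpha_0$ small enough to absorb the last term into $\omega$.

Since $\Phi_{tt}=F(\Sigma_{tt})$, the quantity $d=\max_t|\Sigma_{tt}-q|$ satisfies $d\le(\mu+\omega)d+C\sqrt\alpha$. Thus $d\le C\sqrt\alpha$.

Let a superscript $\mathrm o$ denote the off-diagonal part of a matrix, and let $\varrho$ be the correlation matrix of $\Sigma$. The Hermite expansion gives

$$\Phi^{\mathrm o}=\sum_{j\text{ odd}}A_j(\varrho^{\mathrm o})^{\circ j}A_j .$$

Here $A_j$ is the diagonal matrix of the $j$th normalized Hermite coefficients of $z\mapsto\phi(\sqrt{\Sigma_{tt}}\,z)$, so $\|A_j\|\le1$. The term $j=1$ has entries $b(\Sigma_{ss})\Sigma^{\mathrm o}_{st}b(\Sigma_{tt})$. By Schur's inequality $\|A\circ A'\|\le\|A\|\|A'\|$, the remaining terms have total norm at most $\sum_{j\ge3}(2\|\Sigma^{\mathrm o}\|/q)^j$.

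Taking off-diagonal parts at most doubles a norm. Hence (10) gives $\|\Sigma^{\mathrm o}\|\le(\beta^2+\omega)\|\Sigma^{\mathrm o}\|+C\sqrt\alpha$, and so $\|\Sigma-qI\|\le C\sqrt\alpha$.

The polar decomposition of $\bar U$ now provides a deterministic orthogonal matrix $O$ with $\|\bar U-\sqrt q\,O\|\le C\sqrt\alpha$. Applying (9) with $V=\sqrt q\,O$ proves the proposition for $n$, with

$$Z=\sqrt q\,\Xi O . \tag{11}$$

**Step 4: adding one state.** The Gram matrix for $n+1$ states involves only $\phi(x_1),\dots,\phi(x_n)$. By the result just proved and (F3), it is within $C\sqrt\alpha$ of $qI$, with probability tending to one.

The new column of $U$ has upper part $u=(U^{\mathsf T})^{-1}k$, where $k$ is the upper part of the new column of the Gram matrix and $U$ is the previous $n\times n$ factor. Its diagonal entry is $(K_{n+1,n+1}-|u|^2)^{1/2}$. Thus the new column is within $C\sqrt\alpha$ of $\sqrt q\,e_{n+1}$, and

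$$|x_{n+1}-\sqrt q\,\xi_{n+1}|\le C\sqrt{\alpha N},$$

where $\xi_{n+1}$ is the new column of $\Xi$. The matrix $[Z,\sqrt q\,\xi_{n+1}]$ has independent $\mathcal N(0,q)$ entries, so by Lemma 1 it lies in $\mathcal S$ with probability tending to one. Therefore $\Delta\le C\sqrt\alpha\le\delta_0/4$ with probability at least $\frac12$, which is (7) for $n+1$. The constants do not accumulate, because each stage starts only from (7). ∎

### S4. Proof of Theorem 1 and the Corollary

**Coordinates.** The matrix $H=H_k$ is a function of $X$. A run can therefore be generated by further queries to $\mathbf J$, with extra columns for a new input and for the initial perturbation $\delta$. For each run considered, we query the rate vectors, the vectors $\phi(y_t-u_t)$, and the vectors $\phi'(y_t)\circ\delta_t$ when these are needed. Together with the innate queries this makes fewer than $m=\lceil10\alpha N\rceil$.

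Orthonormalize the queries, and add arbitrary new directions to reach exactly $m$. Rotate the first $n$ by $O$. By (F4) their images form a standard Gaussian matrix $\Gamma$, and the matrix $Z$ in (11) is $\sqrt q$ times its first $n$ columns.

Fix a small $\eta$. Choose $\alpha$ so that, except with probability $e^{-cN}$, Lemma 1 holds, the errors in Proposition 3 are at most $\eta\sqrt N$, and $\|J\|\le3g$. The rest of the argument is deterministic.

For $y$ in the range of $\Gamma$, define $[y]$ by $y=\Gamma[y]$. Then $|y|_N=(1+O(\eta))\,|[y]|$. For queried vectors $r,r'$ we have exactly

$$[Jr]\cdot[Jr']=g^2\,r\cdot r'/N, \tag{12}$$

and the coordinates of an input are orthogonal to $[Jr]$. Moreover, the coordinate matrix $[X]$ is within $O(\eta)$, in operator norm, of the matrix with columns $\sqrt q\,e_t$.

For $|a|\le\sqrt q+1$ and any $w$, Lemma 1(iii) gives

$$\begin{aligned}
f(X)^{\mathsf T}\big(\phi'(\Gamma a)\circ\Gamma w\big)/N&=M_f(a)w+O(\eta)|w|,\\
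|\phi(\Gamma a)|_N^2&=F(|a|^2)+O(\eta),\\
\phi(\Gamma a)\cdot\big(\phi'(\Gamma a)\circ\Gamma w\big)/N&=F'(|a|^2)\,a\cdot w+O(\eta)|w|,\\
|\phi'(\Gamma a)\circ\Gamma w|_N^2&=\mathbb E\big[\phi'(z\cdot a)^2(z\cdot w)^2\big]+O(\eta)|w|^2 .
\end{aligned}\tag{13}$$

By (4), the last expectation is at most $B(|a|^2)|w|^2$. It differs from this bound by $O(\gamma^2)|w|^2$, where $\gamma$ is the cosine of the angle between $a$ and $w$.

Independence, oddness and (2) give

$$M_\psi(\sqrt q\,e_t)=0\quad(t\le n),\qquad M_\psi(a)=0\quad\text{if }a_{\le n}=0. \tag{14}$$

Indeed, off-diagonal entries vanish by oddness. The diagonal entries are multiples of $\mathbb E[\psi x]$, except for entry $(t,t)$ in the first case, which is a multiple of $\mathbb E[\psi x\phi']$.

**The learned matrix.** Let $X_+$, $R_-$ and $\Psi_-$ have columns $x_{t+1}$, $\phi(x_t)$ and $\psi(x_t)$ for $t\in\mathcal T$. Lemma 1(i) and Proposition 3 give

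$$\|\psi(X)^{\mathsf T}\phi(X)/N-I\|=O(\eta). \tag{15}$$

Thus $Q=\Psi_-^{\mathsf T}R_-/N$ satisfies $\|I-Q\|=O(\eta)$. By induction on $k$,

$$H_k=\frac1NX_+\sum_{j<k}(I-Q)^j\,\Psi_-^{\mathsf T},\qquad X_+-H_kR_-=X_+(I-Q)^k .$$

Hence $H_\infty$ exists and $\|W\|\le C$. Uniformly in $k$, for every vector $r$ and every $t\in\mathcal T$,

$$|Hr|_N\le C\,|\psi(X)^{\mathsf T}r|/N,\qquad |W\phi(x_t)-x_{t+1}|_N\le(C\eta)^k. \tag{16}$$

The range of $H$ lies in that of $\Gamma$.

**Parts (a) and (b).** Suppose that $y=\Gamma a$ and $y'=\Gamma a'$ have queried rate vectors, and that $a,a'$ lie within $\rho<1$ of $\sqrt q\,e_t$. With $w=a-a'$,

$$r:=\phi(y)-\phi(y')=\int_0^1\phi'\big(\Gamma(a'+sw)\big)\circ\Gamma w\,ds .$$

By (13), $|r|_N\le(\sqrt{B(q)}+O(\rho+\eta))|w|$. By (13), (14), (16) and the Lipschitz continuity of $M_\psi$, we have $|Hr|_N=O(\rho+\eta)|w|$. Using (12) for $Jr$, we obtain

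$$|W\phi(y)-W\phi(y')|_N\le\big(\kappa e^{\lambda(g)}+O(\rho+\eta)\big)|y-y'|_N\le\theta\,|y-y'|_N . \tag{17}$$

Here we fix $\theta\in(\kappa e^{\lambda(g)},1)$, then $\rho$, and then take $\eta$ small. Neither $\theta$ nor $\rho$ depends on $\varepsilon$.

Apply (17) to $y_t^*$ and $x_t$, and use (16). By induction, $|y_t^*-x_t|_N\le(C\eta)^k/(1-\theta)$. For small $\eta$ this keeps $y_t^*$ within $\rho/4$ of $x_t$, and proves (a).

The vector $\hat y_t=y_t-u_t$ lies in the range of $\Gamma$, and initially equals $y^*_t$. As long as $|\hat y_t-y_t^*|_N\le\rho/4$, (17) gives

$$|\hat y_{t+1}-y^*_{t+1}|_N\le\theta|\hat y_t-y_t^*|_N+C|u_t|_N .$$

The choice $\sigma=(1-\theta)\rho/(4C)$ preserves this condition. Iterating proves (b).

**Growth factors.** Consider an undisturbed run $y_t=\Gamma a_t$ with the following three properties:

- $|a_t|$ stays in a fixed compact subinterval of $(0,\sqrt q+1)$;
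- $\|M_\psi(a_t)\|=O(\eta)$;
- $a_{t+1}=\nu[J\phi(y_t)]+O(\eta)$ for a fixed $\nu>0$.

We claim that its growth factor is

$$\kappa g\sqrt{B(|a_t|^2)}+O(\eta). \tag{18}$$

Put $w_t=[\delta_t]$ and $v=|a_t|^2$, and let $\gamma_t$ be the cosine between $a_t$ and $w_t$. Initially $\gamma_t=0$. By (13) and (16), $w_{t+1}=\kappa[J(\phi'(y_t)\circ\delta_t)]+O(\eta)|w_t|$. Equations (12) and (13) then give

$$\begin{aligned}
|w_{t+1}|/|w_t|&=\kappa g\sqrt{B(v)}+O(\gamma_t^2+\eta),\\
|a_{t+1}|&=\nu g\sqrt{F(v)}+O(\eta),\\
a_{t+1}\cdot w_{t+1}&=\nu\kappa g^2F'(v)\,a_t\cdot w_t+O(\eta)|w_t| .
\end{aligned}$$

For small $\gamma_t$, it follows that

$$|\gamma_{t+1}|\le\Big(\frac{\sqrt v\,F'(v)}{\sqrt{F(v)B(v)}}+O(\gamma_t^2+\eta)\Big)|\gamma_t|+O(\eta).$$

By (4), the fraction is less than $\sqrt{F(v)/(vB(v))}<1$, and so it is bounded away from 1 on compact intervals. Induction gives $\gamma_t=O(\eta)$, which proves (18).

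**Part (c).** Along $y^*$ we have $a_t=\sqrt q\,e_t+O(\eta)$. By (14) and $\|J\|\le3g$, the three properties hold with $\nu=1$, and (18) proves (c). If $k=\infty$, then $y^*=x$ for every $\kappa\in(0,1]$, and the same argument proves the last sentence of the theorem.

**Part (d).** Let $v_0=q$ and $v_{t+1}=\kappa^2g^2F(v_t)$. This sequence decreases to $q_\kappa=q(\kappa g)>0$. By (4), the map $\kappa^2g^2F$ is a contraction on a neighborhood of $[q_\kappa,q]$.

Write $a_t=p_t+a_t^\perp$, where $p_t$ is supported on the first $n$ coordinates and $a_t^\perp$ on the others. Then $p_0=0$ and $|a_0|^2=q$.

Integrate the first line of (13) along the segment from $0$ to $a_t$. This gives

$$f(X)^{\mathsf T}\phi(y_t)/N=\mathbb E\big[f(\sqrt q\,z_{\le n})\,\phi(z\cdot a_t)\big]+O(\eta)=M_f(a_t^\perp)p_t+O(\eta+|p_t|^2).$$

The second equality holds because the expectation vanishes at $a_t^\perp$, and its derivative $M_f$ is Lipschitz.

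For $f=\psi$, (14) and (16) give $|H\phi(y_t)|_N=O(\eta+|p_t|^2)$. For $f=\phi$, independence gives

$$|M_\phi(a_t^\perp)p_t|=\sqrt q\,b(q)\,b(|a_t^\perp|^2)\,|p_t| .$$

Now $\sqrt q\,|p_{t+1}|=|[X]^{\mathsf T}a_{t+1}|+O(\eta)$. By (12), the nonzero entries of $[X]^{\mathsf T}[J\phi(y_t)]$ are distinct entries of $g^2\phi(X)^{\mathsf T}\phi(y_t)/N$. Therefore

$$\begin{aligned}
|p_{t+1}|&\le\kappa g^2\,b(q)\,b(|a_t^\perp|^2)\,|p_t|+O(\eta+|p_t|^2),\\
|a_{t+1}|^2&=\kappa^2g^2F(|a_t|^2)+O(\eta+|p_t|^2).
\end{aligned}$$

Since $b$ is decreasing, for $v\ge q_\kappa$ we have

$$\kappa g^2b(q)b(v)\le\big(g\,b(q)\big)\big(\kappa g\,b(q_\kappa)\big)<1 .$$

Both recursions thus contract. Moreover, $p_t$ enters the second only quadratically, and an $O(\eta)$ error in the variance changes the contraction factor of the first only by $O(\eta)$. For small $\eta$, a joint induction gives, uniformly for $t\le\alpha N$,

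$$|p_t|=O(\eta),\qquad |a_t|^2=v_t+O(\eta).$$

The first estimate gives the overlap bound. It also shows that the three properties hold with $\nu=\kappa$. By (18), the growth factor is $\kappa g\sqrt{B(v_t)}+O(\eta)$, and $\kappa g\sqrt{B(v_t)}$ tends to $e^{\lambda(\kappa g)}$. Choosing $t_0$ large and $\eta$ small proves (d).

**The Corollary.** By (15) and $\|\psi(X)\|\le C\sqrt N$,

$$|\psi(X)^{\mathsf T}\phi(y_t)/N-e_t|\le C(\eta+|y_t-x_t|_N).$$

Parts (a) and (b) give the first claim. Along the run in (d) we showed that $|\psi(X)^{\mathsf T}\phi(y_t)|/N=O(\eta)$, which gives the second. ∎

### S5. Proof of Theorem 2

(a) Consider the first $N$ vectors $\phi(x_t)$ with $t\in\mathcal T$. If the earlier ones are linearly independent, then $x_t$ has a nondegenerate Gaussian law given the past. Hence $\phi(x_t)$ almost surely lies outside their span. These $N$ vectors therefore form a basis, on which $W$ and $J$ agree.

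(b) At the inputs, the vectors $\phi(x)$ are independent with covariance $F(q)I$. Apply (F3) in dimension $N$ with at least $C_0N$ samples. For large $C_0$, their sample second-moment matrix is at least $F(q)I/2$, with probability tending to one. Averaging the squared errors over the inputs gives

$$\tfrac12F(q)\|W-J\|_F^2\le\varepsilon^2N .$$

With $D=\operatorname{diag}\phi'(x_1)$, the root-mean-square growth factor of an isotropic perturbation is

$$\frac{\|WD\|_F}{\sqrt N}\ge\frac{\|JD\|_F}{\sqrt N}-\varepsilon\sqrt{2/F(q)} .$$

Since $D$ is independent of $J$, the law of large numbers gives $\|JD\|_F^2/N\to g^2B(q)=e^{2\lambda(g)}$. ∎
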